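\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\DeclareMathOperator{\dist}{dist}

\title{Ramsey numbers upon deleting any vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wigderson showed that removing a suitably chosen vertex from a graph can divide its Ramsey number by an unbounded factor. He conjectured that such vertices never form a majority. We show that they can be all of the vertices: for every $K$, there are graphs $G$ with $r(G)\ge K\cdot r(G-v)$ for every vertex $v$.

We also prove his conjecture that the ratio is unbounded when $G-v$ is required to be connected, with a factor of $\log n/(\log\log n)^{2+o(1)}$ for graphs on $n$ vertices.
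\end{abstract}

\section{Introduction}
For a graph $G$, let $r(G)$ be its Ramsey number, the least $N$ for which $K_N$ contains a monochromatic $G$ however its edges are colored red and blue. Conlon, Fox, and Sudakov \cite{CFS} conjectured that $r(G)=O(r(G-v))$ for every graph $G$ and vertex $v$, and they proved this for dense graphs. Wigderson \cite{W} refuted the conjecture by finding, for each $n\ge16$, an $(n+1)$-vertex graph and a vertex with $r(G)/r(G-v)>\frac13\log n$. He also showed that this ratio is always $O(\sqrt{n\log n})$.

In Wigderson's example, $v$ is adjacent to all other vertices, and $G-v$ is a small clique together with isolated vertices. He made two conjectures about how special such examples have to be.

\begin{conj}[{\cite[Conjecture 6.3]{W}}]\label{conj:deck}
For some absolute constant $c>0$, at least half of the vertices $v$ of any graph $G$ satisfy $r(G-v)\ge c\cdot r(G)$.
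\end{conj}

\begin{conj}[{\cite[Conjecture 6.2]{W}}]\label{conj:conn}
The ratio $r(G)/r(G-v)$ is unbounded even if $G-v$ is required to be connected.
\end{conj}

Since then, Axenovich, Gaa, and Liu \cite{AGL} have studied vertex deletion for chromatic Ramsey numbers, and Dragani\'c and Sudakov \cite{DS} have answered a question from \cite{W} on unbalanced colorings. We know of no published progress on the two conjectures above.

Our main result replaces ``some vertex'' by ``every vertex'' in Wigderson's counterexample. In particular, Conjecture~\ref{conj:deck} fails even if one asks for a single vertex instead of half of them.

\begin{thm}\label{thm:main}
For every $K>0$, there exist $\Delta$ and infinitely many connected graphs $G$ of maximum degree at most $\Delta$ such that
\[
r(G)\ge K\cdot r(G-v)\qquad\text{for every }v\in V(G).
\]
\end{thm}

This also implies Conjecture~\ref{conj:conn}. The proof uses the regularity lemma, so $K$ grows extremely slowly with the order of $G$. For Conjecture~\ref{conj:conn} alone, we get almost the same factor as Wigderson obtained without connectivity.

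\begin{thm}\label{thm:conn}
For every large $n$, there is a connected $n$-vertex graph $H$ with $r(H)=O(n\log n)$ such that the graph $G$ formed by adding an apex vertex to $H$ satisfies
\[
\frac{r(G)}{r(H)}=\Omega\left(\frac{\log n}{(\log\log n)^2\log\log\log n}\right).
\]
\end{thm}

By \cite[Proposition 3.1 and Lemma 3.4]{W}, the ratio is at most $8\log r(H)$ whenever $H$ has an edge. So among graphs with polynomial Ramsey number, Theorem~\ref{thm:conn} is best possible up to a factor of $(\log\log n)^{2+o(1)}$.

Both theorems rest on a topological obstruction. Suppose that an $n$-vertex graph contains $K_k$ and a large expander. If its cycles are filled in by triangles, then it does not fit into a blow-up of a triangle-free graph with small parts, and its Ramsey number is at least $k^{2-o(1)}n$. On the other hand, a long subdivision of an expander with a $K_k$ attached has Ramsey number $O(kn)$. For Theorem~\ref{thm:conn}, we fill the cycles of such a subdivision with an apex vertex. For Theorem~\ref{thm:main}, we fill them with triangulated discs, each passing through every vertex of the graph, so that any deletion punctures all the discs at once.

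Section~\ref{sec:main} reduces Theorem~\ref{thm:main} to two propositions. Sections~\ref{sec:lower} and~\ref{sec:upper} contain the lower and upper bounds on Ramsey numbers that we need, and Section~\ref{sec:construction} builds the discs. Theorem~\ref{thm:conn} is proved in Section~\ref{sec:conn}, and Section~\ref{sec:end} lists what remains open. Logarithms are to base $2$, and we ignore rounding where it does not matter.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
We write $|F|$ for the number of vertices of $F$. A \emph{weak homomorphism} between graphs sends adjacent vertices to equal or adjacent vertices. We use $\square$ and $\boxtimes$ for the Cartesian and strong products. The \emph{$\ell$-subdivision} of a graph replaces each edge by a path with $\ell$ edges, and the original vertices are its \emph{branch vertices}. Throughout, $k$ is a large integer and
\[
p=\frac1{500k},\qquad \ell=2\lceil C_0\log k\log\log k\rceil,\qquad \Delta_0=10^5,
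\]
where $C_0$ is a sufficiently large absolute constant.

Let $Y,Q$ be graphs and $w$ a positive integer. Call a graph $F$ \emph{$(Y,Q,w)$-spread} if there are weak homomorphisms $\varphi\colon F\to Y$ and $\sigma\colon F\to Q$ and a proper coloring $\kappa\colon V(F)\to[\Delta_0+k]$ such that
\begin{enumerate}[label=(S\arabic*)]
\item every fiber of $(\varphi,\sigma)$ has at most $w$ vertices;
\item every vertex has at most $\Delta_0$ neighbors outside its own fiber of $\sigma$;
\item all vertices of color greater than $\Delta_0$ lie in a single fiber of $\sigma$.
\end{enumerate}

\begin{prop}\label{prop:upper}
Let $Y$ be the $\ell$-subdivision of a $6$-regular graph, with $|Y|$ large in terms of $k$. Let $Q$ have maximum degree at most $53$, with $|Q|$ large in terms of $k$, $Y$, and $w$. Then every $(Y,Q,w)$-spread graph $F$ satisfies
\[
r(F)=O(k\cdot w|Y||Q|).
\]
\end{prop}

\begin{prop}\label{prop:construction}
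There are arbitrarily large $\ell$-subdivisions $Y$ of $6$-regular graphs, and for each of them integers $w,\Delta$, such that the following holds. There are arbitrarily large graphs $Q$ of maximum degree at most $53$, and for each of them a connected graph $G$ of maximum degree at most $\Delta$, such that $G-v$ is $(Y,Q,w)$-spread for every $v\in V(G)$ and
\[
r(G)=\Omega\left(\frac{k^2}{\ell\log k}\cdot w|Y||Q|\right).
\]
\end{prop}

The implied constants in both propositions are absolute.

\begin{proof}[Proof of Theorem \ref{thm:main}]
In Proposition~\ref{prop:construction}, take first $Y$ and then $Q$ large enough for Proposition~\ref{prop:upper} to apply. Then $r(G)/r(G-v)=\Omega(k/(\ell\log k))$ for all $v$, which exceeds $K$ if $k$ is large. Letting $|Q|\to\infty$ gives infinitely many graphs $G$.
\end{proof}

\section{Lower bounds}\label{sec:lower}
We measure the expansion of a graph $F$ by
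\[
h(F)=\min_{\varnothing\ne S\subsetneq V(F)}\frac{|F|\,e(S,S^c)}{|S||S^c|}.
\]
For a regular graph, this is at least the gap between the two largest eigenvalues. We use two classical families with $h=\Omega(1)$.

The Margulis--Gabber--Galil graph $M_m$ has vertex set $(\mathbb Z/m\mathbb Z)^2$, and joins $(x,y)$ to
\[
(x\pm2y,y),\quad (x\pm(2y+1),y),\quad (x,y\pm2x),\quad (x,y\pm(2x+1)),
\]
with loops and repeated edges discarded. It satisfies $h(M_m)=\Omega(1)$ for all $m\ge2$ \cite[Theorem 8.2]{HLW}. Reduction modulo $m$ is a four-to-one weak homomorphism $M_{2m}\to M_m$.

Lubotzky, Phillips, and Sarnak \cite{LPS} constructed arbitrarily large $6$-regular graphs $F$ with $h(F)=\Omega(1)$, girth $\Omega(\log|F|)$, and diameter $O(\log|F|)$. We call these \emph{LPS graphs}.

The following facts are standard.

\begin{lem}\label{lem:exp}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $F$ has maximum degree at most $8$ and $h(F)=\Omega(1)$, then its $t$-subdivision has $h=\Omega(1/t)$.
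\item $h(F_1\mathbin\square F_2)\ge\min\{h(F_1),h(F_2)\}$.
\item If $F$ is connected with maximum degree at most $16$, then deleting at most $h(F)|F|/100$ vertices leaves a component with more than $|F|/2$ vertices.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Consider a cut $(S,S^c)$ with $e$ edges, where $S$ contains $s\le|F|/2$ branch vertices. Then $e=\Omega(s)$. A subdivided edge meeting $S$ has an end in $S$ or contains an edge of the cut, so $|S|\le(t+1)(8s+e)=O(te)$.

(b) Let $h$ be the minimum. If $(x,y)\in S$ and $(x',y')\notin S$, then $S$ separates $(x',y)$ from one of them. So $|S||S^c|$ is at most $|F_2|$ times the number of separated pairs within copies of $F_1$, plus $|F_1|$ times the number within copies of $F_2$. This is at most $|F_1||F_2|e(S,S^c)/h$.

(c) Let $X$ be the deleted set. Since $h(F)\le32$, we have $|X|<|F|/3$. If the claim fails, some union $S$ of components has between $|F|/4$ and $|F|/2$ vertices. Then $16|X|\ge e(S,S^c)\ge\frac3{16}h(F)|F|$, a contradiction.
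\end{proof}

Call a connected graph \emph{filled} if the edge set of each of its cycles is a sum of triangles modulo $2$. The next lemma is our only lower bound. The use of blow-up colorings against expanders goes back to Brandt \cite{B}; see also \cite{ABS}. The topology of weak homomorphisms into triangle-free graphs has been used before in recoloring problems \cite{KLS,LNS}.

\begin{lem}\label{lem:lower}
Let $J$ be a filled graph, and let $F\subseteq J$ have maximum degree at most $16$ and satisfy $h(F)|F|\ge100$. Suppose that $G$ contains $K_k$, and that some weak homomorphism $J\to G$ is injective on $F$. Then
\[
r(G)=\Omega\left(\frac{k^2}{\log k}\cdot h(F)|F|\right).
\]
\end{lem}
\begin{proof}
By Kim's theorem \cite{Kim}, there is a triangle-free graph $X$ on $\Omega(k^2/\log k)$ vertices with no independent set of size $k$. Replace each vertex by a red clique on $b=\lfloor h(F)|F|/100\rfloor$ vertices. Color the edges between two cliques red if they correspond to an edge of $X$, and blue otherwise. There is no blue $K_k$, and hence no blue $G$.

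A red $G$ would give a weak homomorphism $J\to X$ with at most $b$ vertices of $F$ in each fiber. Contract each component of each fiber to a point, obtaining a connected simple graph $T$. Contraction induces a linear map from the edge space of $J$ to that of $T$ over $\mathbb F_2$. As $X$ is triangle-free, every triangle of $J$ has a contracted edge, and so is mapped to zero. Hence every cycle of $J$ is mapped to zero. But every cycle of $T$ is the image of a cycle of $J$, since the contracted sets are connected. Therefore $T$ is a tree.

Weight each node of $T$ by the number of vertices of $F$ that it contains. Some node has the property that all components left by its removal have weight at most $|F|/2$. That node has weight at most $b$, contradicting Lemma~\ref{lem:exp}(c).
\end{proof}

\section{Upper bounds}\label{sec:upper}
\subsection{Long subdivisions}
If one color has density at least about $1/k$, we find a long subdivision in it. Otherwise we embed greedily in the other color. These two cases are covered by the following lemmas.

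\begin{lem}\label{lem:subdivision}
Every graph with $N\ge p^{-3\ell}$ vertices and at least $pN^2$ edges has a vertex $x$ of degree at least $pN/4$ with the following property. Let $Y$ be the $\ell$-subdivision of any graph, and let $U\not\ni x$ be a vertex set with $|Y|+|U|\le pN/100$. Then there is a copy of $Y$ avoiding $U$ in which a prescribed branch vertex is mapped to $x$.
\end{lem}

\begin{lem}\label{lem:dense}
An $N$-vertex graph with at most $N^2/(16d)$ non-edges contains every $d$-degenerate graph on at most $N/4$ vertices.
\end{lem}

The proof of Lemma~\ref{lem:subdivision} combines the minimal subgraph arguments of Mader \cite{M} and of Koml\'os and Szemer\'edi \cite{KS}. Tomon \cite{T} used the latter to find subdivisions with a path length of the same shape.

\begin{proof}[Proof of Lemma \ref{lem:subdivision}]
Pass to a bipartite spanning subgraph with at least $pN^2/2$ edges. Put
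\[
a=\frac{pN}{32},\qquad \Lambda=\ln\frac Na,\qquad f(m)=8a(m-a)\left(1+\frac{\ln(m/a)}\Lambda\right).
\]
Since $f(N)\le pN^2/2$, there is a smallest induced subgraph $W$ with $m=|W|\ge2a$ and $e(W)\ge f(m)$. From $m^2/2\ge f(m)\ge4am$ we get $m\ge8a$. By minimality, every degree in $W$ is at least $f(m)-f(m-1)\ge8a=pN/4$.

Suppose that $A,B$ are proper subsets of $V(W)$ covering it, with no edges between $A\setminus B$ and $B\setminus A$. Both have at least $8a$ vertices, so $f(m)\le e(W)<f(|A|)+f(|B|)$. With $\theta=1+\ln(m/a)/\Lambda\le2$, this gives
\[
(m-a)\theta<(|A|+|B|-2a)\theta-\frac{|A|-a}{\Lambda}\ln\frac m{|A|},
\]
and therefore
\begin{equation}\label{eq:sep}
|A\cap B|>a+\frac{|A|}{4\Lambda}\ln\frac m{|A|}.
\end{equation}

We claim that $W-X$ has diameter at most $\ell/4$ whenever $X\subseteq V(W)$ and $|X|\le a$. Let $B_i$ be the ball of radius $i$ about a vertex of $W-X$, let $A_i=B_i\cup X$, and let $u_i=\ln(m/|A_i|)$. If $u_{i+1}>0$, then \eqref{eq:sep} applied to $A_{i+1}$ and $V(W)\setminus B_i$ gives
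\[
|A_i|\le|A_{i+1}|\left(1-\frac{u_{i+1}}{4\Lambda}\right),\qquad\text{so}\qquad u_i\ge\left(1+\frac1{4\Lambda}\right)u_{i+1}.
\]
As $u_1\le\Lambda$, there is some $i=O(\Lambda\log\Lambda)$ with $|A_i|\ge3m/4$, and then $|B_i|>m/2$. Any two such balls meet. Since $\Lambda=O(\log k)$, the claim follows if $C_0$ is large.

Let $x$ be any vertex of $W$. Place the branch vertices outside $U$, on the same side of $W$ as $x$, with the prescribed one at $x$. We add the paths one at a time. To join $z$ and $z'$, let $X$ consist of $U$ and all other vertices used so far, so that $|X|\le a/3$. The graph $W-X-\{z,z'\}$ has at most $N$ vertices and minimum degree at least $pN/5\ge p^{-2\ell}$. By the K\H ov\'ari--S\'os--Tur\'an theorem \cite{KST}, it contains a copy $S$ of $K_{\ell,\ell}$.

Take a shortest path $P$ from $z$ to $S$ avoiding $X\cup\{z'\}$, and then a shortest path $P'$ from $z'$ to $S$ avoiding $X\cup V(P)$. Each has length at most $\ell/4$ by the claim. Since $\ell$ is even and $z,z'$ lie on the same side, we can join $P$ to $P'$ inside $S$ so that the total length is exactly $\ell$.
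\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dense}]
At least $N/2$ vertices have at most $N/(4d)$ non-neighbors. Embed into these, in an order in which each vertex has at most $d$ earlier neighbors. At each step, at most $N/4$ vertices are ruled out by adjacency and fewer than $N/4$ are occupied.
\end{proof}

\subsection{Spread graphs}
Proposition~\ref{prop:upper} is related to the results of Allen, Brightwell, and Skokan \cite{ABS} and of Lee \cite{Lee} on graphs of small bandwidth. Our graphs have linear bandwidth, so we give a direct proof using Szemer\'edi's regularity lemma (see \cite{KSi}).

A pair $(X,X')$ of vertex sets, possibly equal, is \emph{$(\varepsilon,\gamma)$-dense} if at least $\gamma|S||S'|$ pairs in $S\times S'$ are edges whenever $S\subseteq X$ and $S'\subseteq X'$ satisfy $|S|\ge\varepsilon|X|$ and $|S'|\ge\varepsilon|X'|$. We need a version of the embedding lemma of Chv\'atal, R\"odl, Szemer\'edi, and Trotter \cite{CRST} in which the fraction $c$ of each set that may be filled does not depend on the maximum degree.

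\begin{lem}\label{lem:embed}
Let $F$ have maximum degree at most $\Delta$, and let $V(F)$ be partitioned into pieces so that each vertex has at most $\Delta_1$ neighbors outside its piece. Put
\[
c=10^{-\Delta_1}/2,\qquad \varepsilon=c\,10^{-\Delta}/(\Delta+2).
\]
Assign to each $u\in V(F)$ a target set $X_u$ in a host graph, any two target sets being equal or disjoint. Suppose that $(X_u,X_{u'})$ is $(\varepsilon,\frac1{10})$-dense for every edge $uu'$. Suppose also that every target set $X$ is assigned to at most $c|X|$ vertices, and that $\varepsilon|X|$ is at least the size of every piece. Then $F$ embeds in the host graph with each $u$ in $X_u$.
\end{lem}
\begin{proof}
Embed one piece after another, keeping a candidate set for each unembedded $u$, initially $X_u$. When a vertex is embedded, intersect the candidate sets of its unembedded neighbors with the neighborhood of its image. We require each of them to retain at least a tenth of its size. On starting a piece, delete the occupied vertices from its candidate sets. Each has relative size at least $2c$ before this, and at least $c$ afterwards.

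Thus all candidate sets always have relative size at least $c\,10^{-\Delta}=(\Delta+2)\varepsilon$. When we embed $u$, each unembedded neighbor rules out fewer than $\varepsilon|X_u|$ images, by density. At most $\varepsilon|X_u|$ further candidates have been used by the current piece, so a valid image exists.
\end{proof}

We also use the following well-known fact.

\begin{lem}\label{lem:self}
For every $0<\varepsilon<1$ there is $\gamma>0$ such that every two-coloring of a large $K_N$ has a set $X$ with $|X|\ge\gamma N$ for which $(X,X)$ is $(\varepsilon,\frac13)$-dense in one of the colors.
\end{lem}
\begin{proof}
The regularity lemma and the theorems of Tur\'an and Ramsey give $\lceil100/\varepsilon\rceil$ disjoint parts of equal linear size, pairwise $(\varepsilon/100)$-regular with density at least $\frac12$ in the same color. Let $X$ be their union, and let $S,S'\subseteq X$ have size at least $\varepsilon|X|$. At most $1\%$ of $S$ lies in parts where it has relative size below $\varepsilon/100$, and likewise for $S'$. At most $1\%$ of the pairs in $S\times S'$ lie within a part. The remaining pairs have density at least $0.49$.
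\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $t=|Y|$ and $m=|Q|$, and assume $k\ge\Delta_0$. Let $\sigma^{-1}(x_0)$ be the fiber in (S3). Define a graph $B$ on the triples $(y,x,i)\in V(Y)\times V(Q)\times[2k]$ with $i\le\Delta_0$ or $x=x_0$. Join $(y,x,i)$ to $(y',x',i')$ if $i\ne i'$ and $(y,x),(y',x')$ are equal or adjacent in $Y\boxtimes Q$. Then $(\varphi,\sigma,\kappa)$ is a homomorphism $F\to B$ with fibers of size at most $w$. The maximum degrees of $B$ and $F$ are at most $800k$ and $800kw$.

The pieces of $F$ are the fibers of $\sigma$. In $B$, the triples with $x$ equal or adjacent to $x_0$ form one piece, and the other pieces are singletons. All pieces have size bounded independently of $m$, and in both graphs we may take $\Delta_1=400\Delta_0$. Lemma~\ref{lem:embed} gives an absolute constant $c$, a constant $\varepsilon_1=\varepsilon_1(k)$ for $B$, and a constant $\varepsilon_2=\varepsilon_2(k,w)$ for $F$. Set
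\[
z=4\Delta_0mw/c^2,\qquad N=10^6ktz,
\]
and consider a two-coloring of $K_N$. We find a monochromatic $F$ in two steps.

\medskip\noindent\emph{Step 1: assigning $B$ to clusters.}
Take $\gamma$ from Lemma~\ref{lem:self} for $\varepsilon_1/2$. Apply the regularity lemma with a parameter $\varepsilon_0$ much smaller than $\gamma\varepsilon_1p$, and with at least $1/\varepsilon_0$ parts. From each part, repeatedly remove sets given by Lemma~\ref{lem:self} until at least half of it is used. By symmetry, we may assume that the sets which are dense in red cover at least $N/4$ vertices. Call them \emph{clusters}. Each has size $\Omega_k(N)$. Two clusters lying in the two parts of a regular pair are $(\varepsilon_1/2,\frac13)$-dense in the majority color of that pair.

Cut the clusters into \emph{chunks} of size $z$, ignoring remainders. As $t$ is large in terms of $k$, the number $T$ of chunks is at least $N/(5z)=2\cdot10^5kt$, and in particular at least $p^{-3\ell}$. Give each pair of chunks a color in which their clusters form an $(\varepsilon_1/2,\frac13)$-dense pair, if there is one. Only $O(\varepsilon_0T^2)\le pT^2$ pairs remain uncolored.

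If at least $pT^2$ pairs are red, Lemma~\ref{lem:subdivision} gives a red copy of $Y$. We then assign $(y,x,i)$ to the chunk representing $y$. Otherwise at most $2pT^2$ pairs are not blue, and Lemma~\ref{lem:dense} with $d=14k$ gives a blue copy of $Y\boxtimes K_{2k}$. We then assign $(y,x,i)$ to the chunk representing $(y,i)$.

In both cases there is one color in which every edge of $B$ corresponds to an $(\varepsilon_1/2,\frac13)$-dense pair of clusters. We work in this color from now on. Each chunk receives at most $\Delta_0m+2k\le2\Delta_0m$ vertices of $B$, so each cluster $X$ receives at most $c^2|X|/(2w)$.

\medskip\noindent\emph{Step 2: embedding $B$, and then $F$.}
Apply the regularity lemma again, with a parameter $\varepsilon_3$ sufficiently small in terms of $k$ and $w$. We get at least $1/\varepsilon_3$ \emph{fine parts} of equal size, covering all but $\varepsilon_3N$ vertices, each contained in a cluster or disjoint from all clusters. Cut the fine parts into \emph{cells} of size $w/c$. Since $m$ is large, the cells cover at least half of each cluster. Let $R$ be the graph on the cells in which two cells are adjacent if their fine parts are distinct and form an $\varepsilon_3$-regular pair of density at least $\frac18$.

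If two clusters are $(\varepsilon_1/2,\frac13)$-dense, then their sets of cells are $(\varepsilon_1,\frac1{10})$-dense in $R$. Indeed, take at least an $\varepsilon_1$-fraction of the cells of each, with unions $S$ and $S'$. At least a third of $S\times S'$ consists of edges. Only $O(\varepsilon_3N^2)\le|S||S'|/100$ pairs lie within a fine part, lie in an irregular pair, or have an end in a fine part where the corresponding set $S$ or $S'$ has relative size below $\varepsilon_3$. The other pairs between non-adjacent cells have density at most $\frac18+\varepsilon_3$. So more than a tenth of the pairs of cells are adjacent.

A cluster $X$ contains at least $c|X|/(2w)$ cells. Hence Lemma~\ref{lem:embed} embeds $B$ in $R$. Composing with $F\to B$ sends at most $w$ vertices of $F$ to each cell. Give each vertex of $F$ the fine part containing its cell as its target set. A fine part $X$ is then assigned to at most $c|X|$ vertices, and edges of $F$ correspond to $(\varepsilon_2,\frac1{10})$-dense pairs. A second application of Lemma~\ref{lem:embed} gives a monochromatic $F$. In both applications, the condition on the size of the pieces holds because $m$ is large.
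\end{proof}

\section{The construction}\label{sec:construction}
This section proves Proposition~\ref{prop:construction}. We begin with a product graph $Z$ and attach discs to it. We then fold the discs onto $V(Z)$, so that the final graph has no further vertices.

\subsection{The base graph}
Let $Y$ be the $\ell$-subdivision of an LPS graph, and let $\delta$ and $g$ be the diameter and girth of $Y$. Since $\delta=O(g)$, there is an even absolute constant $\lambda\ge4$ with
\begin{equation}\label{eq:lambda}
2\delta+2\le\lambda g/4.
\end{equation}
Let $Y'$ be the $\lambda$-subdivision of $Y$, and let $\rho\colon Y'\to Y$ send each vertex to a nearest vertex of $Y$. This is a weak homomorphism with fibers of size at most $4\lambda$, and
\begin{equation}\label{eq:slack}
\dist_Y(\rho(y),\rho(y'))\le\dist_{Y'}(y,y')/\lambda+1.
\end{equation}

Constants in $O_Y(\cdot)$ depend only on $k$ and $Y$. Choose $s$ large in terms of $k$ and $Y$, and then $q=4^j$ large in terms of $s$. Put $w=9\lambda q$.

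Let $Q_i$ consist of \emph{levels} $M_1,M_2,M_4,\dots,M_{2^i}$, with edges between consecutive levels as follows. Write $o$ for the vertex of $M_1$, and $\tau$ for the reduction from each level to the previous one, with $\tau(o)=o$. Join each $x\ne o$ to $\tau(x')$ for every $x'$ equal or adjacent to $x$ in its level. The maximum degree is at most $8+9+36=53$, and $\tau\colon Q_i\to Q_{i-1}$ is a weak homomorphism. A vertex $x$ of the last level is \emph{dominated} by $\tau(x)$, meaning that its closed neighborhood is contained in that of $\tau(x)$.

For an arbitrarily large $i$, set
\[
Q=Q_i,\qquad Z=Y'\boxtimes Q_{i+j}.
\]
Then $Z$ has maximum degree at most $377$. Define weak homomorphisms on $Z$ by
\[
\pi'(y,x)=y\in V(Y'),\qquad \pi=\rho\circ\pi',\qquad \sigma(y,x)=\tau^j(x)\in V(Q).
\]
We call the fibers of $(\pi',\sigma)$ \emph{blocks}. They are indexed by the vertices of $Y'\boxtimes Q$, and each has between $q$ and $2q$ vertices.

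\subsection{The discs}
We first build a rooted binary tree $\mathcal T$ whose leaves are the vertices of $Z$, with every node assigned to a block. Split each block into \emph{groups} of size between $s$ and $2s$, and take a binary tree whose leaves are the vertices of each group. Within each block, merge these \emph{group trees} into one tree, by repeatedly giving two roots a new common parent. All these nodes are assigned to that block.

Next, take a spanning tree of $Y'\boxtimes Q$, rooted at a block with $\sigma=o$. Working towards its root, merge the tree of each block with the trees of its child blocks one at a time, assigning the new nodes to the parent block. In the resulting tree $\mathcal T$, adjacent nodes belong to equal or adjacent blocks. Each block has $O(q)$ nodes, of which $O(q/s)$ are outside the group trees or are their roots.

Put $D=12\delta+14$, and fix $L=O_Y(1)$ larger than both $D$ and $|Y|^{\lambda|Y|}$. Let $C$ be any cycle of $Y$, and $C'$ the corresponding cycle of $Y'$. A \emph{theta} consists of three internally disjoint paths of length $\lambda|C|/2$ with the same ends, and so contains three cycles of length $\lambda|C|$. A \emph{tube} is the strong product of a cycle of length $\lambda|C|$ and a path of length $L$. The \emph{disc} of $C$ is assembled as follows.
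\begin{itemize}
\item Take a theta for each non-leaf node of $\mathcal T$, a tube for each edge, and one more \emph{top tube} above the root.
\item At each non-leaf node, identify the ends of its three tubes with the three cycles of its theta.
\item Identify the free end of the top tube with $C'\times\{o\}\subseteq Z$.
\item At each leaf $v\in V(Z)$, form a \emph{cone} by joining $v$ to all vertices on the free end of its tube.
\end{itemize}

Let $G^+$ be the union of $Z$, the discs of all cycles of $Y$, and a clique on $k$ vertices of one block. Different discs are disjoint outside $Z$. The graph $G^+$ has maximum degree $O_Y(1)$. We call the vertices outside $Z$ \emph{new}; they have degree at most $12$.

Assign the vertices of a theta to the block of its node. Assign the other new vertices of a tube to the block of the node at its lower end. This extends $\pi'$, $\pi$, and $\sigma$ to $G^+$. The map $\sigma$ is still a weak homomorphism, and so is $\pi'$ if we omit the edges of the top tubes.

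For a group $\Gamma$, let $\Gamma^+$ be the union, over all discs, of the thetas, tubes, and cones belonging to its group tree. This graph is connected and has $O_Y(s)$ vertices. Let $U$ be the set of all vertices on the tubes that belong to no group tree, including their ends. Each fiber of $\sigma$ contains $O_Y(q/s)$ vertices of $U$.

\subsection{Folding}
We now map each new vertex $a$ to a vertex $\eta(a)\in V(Z)$, and let $\eta$ be the identity on $Z$. Let $G^*$ be obtained from $G^+$ by adding an edge $a\eta(a)$, called a \emph{link}, for every new vertex $a$. Put $D'=D+\max_\Gamma|\Gamma^+|$. Label the vertices of $Z$ with $100$ labels, as evenly as possible within each block.

\begin{lem}\label{lem:fold}
We can choose $\eta$ to preserve blocks, to have fibers of size $O_Y(1)$, and to satisfy the following for every new vertex $a$.
\begin{enumerate}[label=(\roman*)]
\item If $ab\in E(G^+)$, then $\eta(a)$ and $\eta(b)$ have different labels.
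\item The link $a\eta(a)$ lies on no cycle of length at most $D'$ in $G^*$.
\item Every path of length at most $D$ from $U$ to $\eta(a)$ in $G^*$ uses the link $a\eta(a)$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $\mu=O_Y(1)$ so that at most $\mu q/4$ new vertices are assigned to each block. We add the links one at a time, measuring distances in the current graph. Take an unlinked new vertex $a$ nearest to $U$. Link it to a vertex $x\in V(Z)$ of its block such that
\begin{enumerate}[label=(\arabic*)]
\item $x$ has fewer than $\mu$ links;
\item the label of $x$ differs from that of $\eta(b)$ for each neighbor $b$ of $a$ on which $\eta$ is defined;
\item $\dist(x,a)>D'$;
\item $\dist(x,U)>2D+1$.
\end{enumerate}
Conditions (1) and (2) exclude at most $q/4$ vertices each. The current graph has maximum degree $O_Y(1)$, so the number excluded by (3) is bounded independently of $q$. Also, $\sigma$ is a weak homomorphism from the current graph to the bounded-degree graph $Q$. So only the vertices of $U$ in $O_Y(1)$ fibers are relevant to (4), which therefore excludes $O_Y(q/s)$ vertices. Hence $x$ exists. Properties (i) and (ii) follow from (2) and (3).

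By (4), property (iii) holds for each link when it is added. Suppose that adding $ax$ destroys it for an earlier link $a'x'$. The offending path uses $ax$, and by (4) it reaches $a$ before $x$. So just before this step, $\dist(U,a)\le D$ and $\dist(x,x')\le D$.

If $a'$ was within distance $D$ of $U$ when it was linked, then $\dist(U,x)\le2D+1$, contrary to (4). Otherwise, all unlinked new vertices were then at distance more than $D$ from $U$. From that time on, each added link joined two vertices at distance more than $D$ from $U$, and so did not enlarge the set of vertices within distance $D$. This contradicts $\dist(U,a)\le D$.
\end{proof}

Let $G$ be the graph on $V(Z)$ with edges $\eta(a)\eta(b)$ for $ab\in E(G^+)$. It contains $Z$ and $K_k$, is connected, and has maximum degree $O_Y(1)$. The map $\sigma\colon G\to Q$ is a weak homomorphism.

By (i), combining the labels with a proper $378$-coloring of $Z$ properly colors all edges of $G$ outside the clique. Giving the clique $k$ extra colors yields a proper coloring satisfying (S3). An edge of $G^+$ that is not in $Z$ and joins different fibers of $\sigma$ has two new ends, both in $U$. By (iii), each vertex of $Z$ is the image of at most one new vertex of $U$. So every vertex of $G$ has at most $377+12$ neighbors in other fibers, and (S2) holds.

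\subsection{The Ramsey number of $G$}
Let $J$ be the union of $Z$ and the discs, except that the apex of each cone is replaced by a private copy. Sending each copy to its original and applying $\eta$ gives a weak homomorphism $J\to G$ that is the identity on $Z$.

We show that $J$ is filled, using two facts. First, modulo triangles, a cycle can be rerouted to avoid a dominated vertex. Second, if two graphs intersect in a connected subgraph, then every cycle of their union is a sum of cycles of the two graphs.

The part of a disc formed by a tube and everything below it is filled, by induction. Indeed, deleting dominated vertices shrinks the tube to its lower end. What remains is either a wheel or the union of two smaller such parts meeting in a path. Thus each disc is filled. In $J$, we can likewise delete dominated vertices of $Z$, level by level, until only $Y'\times\{o\}$ and the discs remain. Each disc meets the rest in a cycle, and every cycle of $Y'\times\{o\}$ lies in a disc. So $J$ is filled.

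The subgraph $F=Y'\mathbin\square M_{2^{i+j}}$ of $Z$ has maximum degree at most $14$ and $\Omega(w|Y||Q|)$ vertices. By Lemma~\ref{lem:exp}, $h(F)=\Omega(1/\ell)$. Lemma~\ref{lem:lower} now gives the bound on $r(G)$ in Proposition~\ref{prop:construction}.

\subsection{Deleting a vertex}
Fix $v\in V(G)$, and let $\Gamma$ be its group. It remains to find a weak homomorphism $\varphi\colon G-v\to Y$ satisfying (S1). We do this by changing $\pi$ on a few vertices.

Let $A\subseteq G^+$ be the union, over all discs, of the top tube and the thetas and tubes along the path in $\mathcal T$ from the root to $v$. The cones at $v$ are not included. Note that $V(A)\subseteq U\cup V(\Gamma^+)$.

\begin{lem}\label{lem:wind}
There is a weak homomorphism $\psi\colon A\to Y$ that agrees with $\pi$ on every vertex of $A$ lying in $Z$ or on a tube not contained in $A$.
\end{lem}
\begin{proof}
Put $\psi=\pi$ on $Y'\times\{o\}$. We can now treat the disc of each cycle $C$ separately. Walks in this proof are allowed to pause at a vertex.

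On a theta in $A$, the map $\pi$ has a constant value $y$. Exactly one of its cycles is an end of a tube outside $A$; map this cycle to $y$. Map the remaining path to a walk that follows a shortest path from $y$ to $C$, goes once around $C$, and returns the same way. There is room for this, as $|C|+2\delta\le\lambda|C|/2$ by \eqref{eq:lambda}. Working down from the top, choose the directions so that whenever both ends of a tube have been mapped, they go around $C$ in the same direction. On the last tube, repeat the map of its upper end on every cross-section.

It remains to interpolate along the other tubes. A \emph{move} turns one weak homomorphism from a cycle to $Y$ into another by changing a single value to an adjacent one. Two maps that are equal or differ by a move, placed on consecutive cross-sections of a tube, respect all edges between these cross-sections.

The maps at the two ends of a tube are connected by moves. Indeed, we can first retract the excursion to $y$, by moving the vertices at its tip towards $C$ one at a time. This leaves a traversal of $C$ in which $|C|$ of the $\lambda|C|$ steps advance and the others pause. A move exchanges an advancing step with a neighboring pause, and such exchanges connect any two traversals in the same direction. A shortest sequence of moves repeats no map, so its length is at most $|Y|^{\lambda|C|}<L$, and it fits on the tube.
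\end{proof}

Call $a\in V(A)$ \emph{displaced} if $\psi(a)\ne\pi(a)$. By Lemma~\ref{lem:wind}, a displaced vertex is new, and all its edges in $G^+-v$ belong to $A$.

\begin{lem}\label{lem:far}
In the graph obtained from $G^*-v$ by removing the edges of $A$, every displaced vertex is at distance more than $D$ from all other vertices of $A$.
\end{lem}
\begin{proof}
Suppose that $P$ is a path of length at most $D$ from a displaced vertex $a$ to another vertex $a'$ of $A$. It begins with the link $a\eta(a)$. By (iii), no vertex of $P$ after $a$ lies in $U$. Hence $a'$ is a new vertex of $\Gamma^+$. If $a$ is also in $\Gamma^+$, then $P$ and a path in $\Gamma^+$ give a cycle violating (ii). So $a\in U$.

By (iii) again, $P$ traverses each of its links from the new end to the end in $Z$. Let $z$ be the last vertex of $P$ in $Z$. Then $z\ne v$ and $z\notin U$, so $P$ leaves $z$ through a cone and uses no more links. To reach $A$, it must run the whole length of the tube above this cone. This is impossible since $L>D$.
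\end{proof}

Let $G^\circ$ be the spanning subgraph of $G-v$ whose edges are those that are images of edges of $G^+$ outside $A$. Then $\pi'$ is a weak homomorphism on $G^\circ$. Each edge of $G^\circ$ lifts to a path of length at most $3$ in the graph of Lemma~\ref{lem:far}, and $D=3(4\delta+4)+2$. Thus, if $a\ne a'$ are vertices of $A$ not mapped to $v$, and $a$ is displaced, then
\begin{equation}\label{eq:far}
\dist_{G^\circ}(\eta(a),\eta(a'))>4\delta+4.
\end{equation}

For each displaced $a$ with $\eta(a)\ne v$, consider the ball of radius $2\delta+2$ about $\eta(a)$ in $G^\circ$. These balls are disjoint by \eqref{eq:far}. Outside them we put $\varphi=\pi$. Inside the ball for $a$, we pull the center to $\psi(a)$ as follows.

Let $y_0,\dots,y_b$ be a shortest path in $Y$ from $y_0=\pi(a)$ to $\psi(a)$, so $b\le\delta$. For $z$ in the ball, put
\[
d(z)=\dist_{G^\circ}(z,\eta(a)),\qquad e(z)=\dist_Y(\pi(z),y_0),\qquad u(z)=\min\{e(z),\,d(z)-b\}.
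\]
By \eqref{eq:slack} and \eqref{eq:lambda}, we have $e(z)\le d(z)/\lambda+1\le g/4+1$. The vertices of $Y$ within distance $g/4+1$ of $y_0$ induce a tree. If $u(z)\ge0$, let $\varphi(z)$ be the vertex at distance $u(z)$ from $y_0$ on the path to $\pi(z)$ in this tree. If $u(z)\le0$, let $\varphi(z)=y_{-u(z)}$.

For adjacent $z,z'$ in the ball, $|u(z)-u(z')|\le1$, so the same rule applies to both. Under the first rule, one of the two tree paths extends the other, since $\pi(z)$ and $\pi(z')$ are equal or adjacent. So in either case $\varphi(z)$ and $\varphi(z')$ are equal or adjacent. When $d(z)=2\delta+2$, we have $d(z)-b\ge\delta+2\ge e(z)$, and so $\varphi(z)=\pi(z)$. Hence $\varphi$ is a weak homomorphism on all of $G^\circ$.

At the center, $u=-b$ and $\varphi(\eta(a))=\psi(a)$. If $a'\in V(A)$ is not displaced and $\eta(a')\ne v$, then $\eta(a')$ lies outside the balls by \eqref{eq:far}, so again $\varphi(\eta(a'))=\pi(a')=\psi(a')$. Therefore $\varphi$ also respects the images of the edges of $A$, and is a weak homomorphism on $G-v$.

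Finally, each fiber of $\sigma$ contains $O_Y(q/s+s)$ vertices of $A$. Each ball has $O_Y(1)$ vertices, and the balls meeting a given fiber have their centers in $O_Y(1)$ fibers. So $\varphi$ differs from $\pi$ on $O_Y(q/s+s)\le q$ vertices in each fiber of $\sigma$. The fibers of $(\pi,\sigma)$ in $G$ have at most $8\lambda q$ vertices, so those of $(\varphi,\sigma)$ have at most $w$. This proves (S1), and with it Proposition~\ref{prop:construction}.\qed

\section{Connected graphs}\label{sec:conn}
With an apex vertex in place of the discs, no regularity is needed, and we can take $k$ logarithmic in $n$ as in \cite{W}.

\begin{proof}[Proof of Theorem \ref{thm:conn}]
Let $k=\lfloor\frac12\log n\rfloor$ and $m=\lfloor\sqrt{n/(10\ell)}\rfloor$. Let $Y$ be the $\ell$-subdivision of $M_m$, so that $\Omega(n)\le|Y|\le n/2$. Fix a branch vertex $y$. Form $H$ by attaching a $K_k$ that meets $Y$ only in $y$, and then adding leaves at $y$ until there are $n$ vertices. This graph is connected and $k$-degenerate.

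The graph $G$ is filled, since every cycle is a sum of triangles through the apex. As $h(Y)=\Omega(1/\ell)$, Lemma~\ref{lem:lower} with $J=G$ and $F=Y$ gives
\[
r(G)=\Omega\left(\frac{k^2n}{\ell\log k}\right).
\]
It now suffices to prove that $r(H)\le10^6kn$.

Consider a two-coloring of a complete graph on $10^6kn$ vertices. Since $r(K_k)\le4^k\le n$ \cite{ES}, we can cover all but at most $n$ vertices by disjoint monochromatic copies of $K_k$. By symmetry, assume that the red copies cover a set $V$ of size $N\ge3\cdot10^5kn$. If $V$ spans fewer than $pN^2$ red edges, then it contains a blue $H$ by Lemma~\ref{lem:dense}.

Otherwise, since $N\ge4^k\ge p^{-3\ell}$, we may take the vertex $x\in V$ given by Lemma~\ref{lem:subdivision} for the red graph on $V$. It lies in a red $K_k$ and has at least $n$ red neighbors, so we can embed the clique and the leaves of $H$ with $y$ at $x$. Let $U$ be the set of vertices other than $x$ used for this. Then $|Y|+|U|=n\le pN/100$, and the lemma completes a red copy of $H$.
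\end{proof}

\section{Concluding remarks}\label{sec:end}
Our results show that an unbounded drop in the Ramsey number needs neither a special vertex nor a disconnected graph. They do not raise the bound $\Omega(\log n)$ of \cite{W} for the largest possible value of $r(G)/r(G-v)$, and we have not determined the order of that maximum.

It would be interesting to know how fast $K$ can grow in Theorem~\ref{thm:main}. The main loss comes from the two uses of the regularity lemma in Proposition~\ref{prop:upper}, and we expect that it can be avoided.

\begin{conj}
For some $c>0$ and infinitely many $n$, there is an $n$-vertex graph $G$ with $r(G)\ge(\log n)^c\cdot r(G-v)$ for every vertex $v$.
\end{conj}

We also do not know whether the iterated logarithms in Theorem~\ref{thm:conn} are needed. One factor of $\log\log n$ comes from the order of Kim's graphs, which is optimal, and the rest comes from the length $\ell$ of the paths. A connected example with ratio $\Omega(\log n)$ would therefore seem to require a different coloring.

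\end{document}
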